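\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumerate,hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\qq}{\mathfrak{q}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\vol}{\operatorname{vol}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{thmI}{Theorem}
\newtheorem{conjI}{Conjecture}
\newtheorem{corI}{Corollary}
\newtheorem{propI}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{conventions}{Conventions}

\begin{document}

\title[Positivity of coisotropic classes]{Positivity of coisotropic classes\\ on hyper-K\"ahler manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

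\begin{abstract}
Projective hyper-K\"ahler manifolds are expected to contain coisotropic
subvarieties of every codimension up to half the dimension. We prove this with
subvarieties replaced by closed positive currents having rational cohomology
class, in every dimension and for every deformation type. In Picard number one
the currents can be taken to be smooth forms, and their classes span all
coisotropic Hodge classes. The same method gives the analogue for currents of
Voisin's triangle varieties. The existence of actual subvarieties is not
established here.
\end{abstract}

\maketitle

\section*{Introduction}

Voisin's work \cite{V16} on zero-cycles has made coisotropic subvarieties central
to the study of hyper-K\"ahler varieties. They are hard to construct, and it is
natural to ask whether their existence could already be ruled out by positivity.
We show that it cannot: on every projective hyper-K\"ahler manifold, the Hodge
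classes that such subvarieties are expected to represent contain closed positive
currents.

\subsection{Voisin's conjecture on coisotropic subvarieties}
Let $X$ be a hyper-K\"ahler manifold of dimension $2n$, with symplectic form
$\sigma$. A subvariety is \emph{coisotropic} if its general tangent space contains
its own symplectic orthogonal. The following is a weak form of the main conjecture
of \cite{V16}, which asks in addition that the characteristic leaves be constant
cycle subvarieties.

\begin{conjI}[Voisin]\label{conj:V}
If $X$ is projective, it contains a coisotropic subvariety of codimension $k$ for
every $1\le k\le n$.
\end{conjI}

The case $k=1$ is trivial in this form; for uniruled divisors see \cite{CMP}. The
case $k=n$ is also contained in O'Grady's conjecture that $X$ is covered by
Lagrangian subvarieties \cite{V22}; see also \cite[Section~4]{AC}. Voisin's
conjecture holds for moduli spaces of stable objects on K3 surfaces \cite{SYZ}, for
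$k=n$ in the presence of a Lagrangian fibration \cite{Lin}, and for some explicit
locally complete families \cite{V16}.

A coisotropic subvariety of codimension $k$ gives a non-zero Hodge class
$\alpha\in H^{2k}(X,\QQ)$ such that
\begin{enumerate}[(a)]
\item $\alpha$ is \emph{coisotropic}, that is, $\sigma^{n-k+1}\alpha=0$;
\item $\alpha$ contains a closed positive current.
\end{enumerate}
Voisin \cite{V16} showed that non-zero classes satisfying (a) always exist.
Condition (b) is more delicate. For $k\ge 2$, a positive coisotropic class lies on
the boundary of the cone of positive classes (cf.\ \cite[Proposition~14]{Ott}), so
there is no room to add a power of the polarization. A Ricci-flat metric does
produce positive forms satisfying (a), but their classes involve
$\sigma\bar\sigma$ and are not rational in general.

Let $q$ be the Beauville--Bogomolov form, $\qq\in H^4(X,\QQ)$ the class dual to
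it, and $b=b_2(X)$. For $h\in H^2(X,\R)$ and $D=b+2n-2k+1$, we set
\begin{equation}\label{eq:gamma}
\gamma_k(h)\coloneqq\sum_{0\le 2j\le k}\binom{k}{2j}\,
\frac{1\cdot 3\cdots(2j-1)}{D(D+2)\cdots(D+2j-2)}\;
h^{k-2j}\bigl(h^2-q(h)\,\qq\bigr)^j .
\end{equation}
If $h$ is a rational $(1,1)$-class, this is a Hodge class. Our main result is the
following; the terminology is fixed in Definition~\ref{def:co}.

\begin{thmI}\label{thm:1}
Let $X$ be a hyper-K\"ahler manifold of dimension $2n$, let $h$ be a class in its
positive cone, and let $1\le k\le n$.
\begin{enumerate}[(i)]
\item The class $\gamma_k(h)$ contains a non-zero coisotropic current.
\item If $X$ is projective of Picard number one and $h$ is ample, then
$\gamma_k(h)$ contains a smooth strictly coisotropic form. Moreover, every
coisotropic Hodge class of degree $2k$ is the difference of two Hodge classes
containing such forms.
\end{enumerate}
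\end{thmI}

Thus (a) and (b) can be met simultaneously on every projective hyper-K\"ahler
manifold. This falls short of Conjecture~\ref{conj:V}, since a closed positive
current need not be a limit of effective cycles \cite{BH}. It does provide cycles
that come arbitrarily close to being complex and coisotropic.

\begin{corI}\label{cor:1}
Let $X$ be projective, $h$ ample, and $\kappa$ a K\"ahler form. There are positive
integers $m_j$ and closed integral currents $S_j$ of class $m_j\gamma_k(h)$ such that
\[
\frac{\vol(S_j)}{m_j}\ \longrightarrow\ \frac{1}{(2n-k)!}\int_X\gamma_k(h)\,\kappa^{2n-k}.
\]
If $U$ is any neighbourhood of the set of complex coisotropic subspaces in the
bundle of oriented real Grassmannians, the proportion of the volume of $S_j$ on
which the tangent space lies outside $U$ tends to zero.
\end{corI}

In one case we obtain a complete description of a cone.

\begin{propI}\label{prop:1}
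Let $X$ be a projective fourfold of generalized Kummer type and of Picard number
one, with ample class $h$. A real linear combination of $h^2$ and $c_2(X)$ contains
a closed positive current if and only if it is a non-negative combination of
$c_2(X)$ and $9h^2-q(h)\qq$.
\end{propI}

\subsection{Lagrangian correspondences}
Voisin has also proposed that a projective hyper-K\"ahler manifold should admit
\emph{triangle varieties} \cite{Vtri}. These are Lagrangian subvarieties of
$(X^3,\sigma_1+\sigma_2+\sigma_3)$ in general position with respect to the
projections, where $\sigma_i$ is pulled back from the $i$-th factor. Her
K-correspondences \cite{V04} lead in the same way to the forms
$\sigma_1-\lambda\sigma_2$ on $X^2$. Here too there is no obstruction from positivity.

\begin{thmI}\label{thm:2}
Let $X$ be a projective hyper-K\"ahler manifold of dimension $2n$, and let
$a_1,\dots,a_m$ be non-zero rational numbers. Endow $X^m$ with the symplectic form
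$\sum a_i\sigma_i$. For every $1\le k\le mn$, there is a non-zero coisotropic
current of codimension $k$ on $X^m$ whose class is rational. If $X$ has Picard
number one, it can be chosen to be a smooth strictly coisotropic form.
\end{thmI}

Both theorems are deduced from Theorem~\ref{thm:main}. The idea is to use all
Ricci-flat metrics at once, including those with transcendental K\"ahler class.
Each K\"ahler class $\omega$ gives a parallel positive coisotropic form
$\Phi_k(\omega)$. When $q(h)=1$ and the K\"ahler cone is the whole positive cone,
the proof shows that $\gamma_k(h)$ is the average of the classes $[\Phi_k(h+e)]$
over the ball
\[
\{e\in H^{1,1}(X,\R)\ \vert\ q(e,h)=0,\ q(e)>-1\},
\]
with weight $(1+q(e))^{n-k+1}$. The general case follows by specialization.

The forms $\Phi_k$ are constructed in Section~\ref{s:forms}. They are closely
related to the invariant forms studied by Grantcharov and Verbitsky \cite{GV}.
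Section~\ref{s:classes} introduces the classes. Their existence on $X$ is due to
Voisin \cite{V16}, and for $k=n$ they also occur in the work of Markman and
Beckmann on atomic Lagrangians \cite{Mar,Bec}. The averaging formula is proved in
Section~\ref{s:average}; it is a version of Laplace's integral for Gegenbauer
polynomials. The proofs are completed in Section~\ref{s:proof}.

\begin{conventions}
A \emph{hyper-K\"ahler manifold} is a simply connected compact K\"ahler manifold
whose holomorphic $2$-forms are spanned by a symplectic form. Its \emph{positive
cone} $\mathcal C_X$ is the component of $\{q>0\}\subset H^{1,1}(X,\R)$ containing
the K\"ahler classes. We write $\qq$ both for $q^{-1}\in\Sym^2H^2(X,\QQ)$ and for
its image in $H^4(X,\QQ)$. For forms and currents, \emph{positive} means strongly
positive. Homology is identified with cohomology by Poincar\'e duality.
\end{conventions}

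\section{Coisotropic forms and currents}\label{s:forms}

In this section we attach a positive coisotropic form to a K\"ahler metric that is
compatible with a symplectic form. We fix integers $1\le k\le N$ and put
$r\coloneqq N-k+1$.

\subsection{Linear algebra}
Let $(V,\sigma)$ be a complex symplectic vector space of dimension $2N$, and let
\[
P^k\coloneqq\ker\bigl(\sigma^r\wedge -\colon \textstyle\bigwedge^kV^*\to\bigwedge^{k+2r}V^*\bigr).
\]
We use the following standard facts (cf.\ \cite[\S17.2]{FH}).
\begin{itemize}
\item The map $\sigma^j\wedge-\colon\bigwedge^{N-j}V^*\to\bigwedge^{N+j}V^*$ is
bijective, and $\bigwedge^kV^*=P^k\oplus\bigl(\sigma\wedge\bigwedge^{k-2}V^*\bigr)$.
\item The representation $P^k$ of the symplectic group is irreducible and does not
occur in $\bigwedge^{k-2}V^*$.
\item Let $\theta\neq0$ be a decomposable $k$-form with kernel $W$. Then
$\theta\in P^k$ if and only if $\sigma^r|_W=0$, if and only if $W$ is coisotropic.
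\end{itemize}
For $\theta\in\bigwedge^kV^*$, we write
$\langle\theta\rangle\coloneqq i^{k^2}\theta\wedge\bar\theta$. Let $E^k$ be the space
of real $(k,k)$-forms annihilated by $\sigma^r$. Let $K^k\subset E^k$ be the convex
cone generated by the $\langle\theta\rangle$ with $\theta\in P^k$ decomposable. Its
elements are positive forms. Neither $E^k$ nor $K^k$ depends on a metric.

\begin{lemma}\label{lem:span}
The cone $K^k$ spans $E^k$.
\end{lemma}

\begin{proof}
A real form killed by $\sigma^r$ is killed by $\bar\sigma^r$, so $E^k$ is the real
part of $P^k\otimes\overline{P^k}$. Linear forms on $E^k$ therefore correspond to
Hermitian forms $B$ on $P^k$. Suppose that $B(\theta,\theta)=0$ on the connected
complex manifold $M$ of non-zero decomposable elements of $P^k$. The function
$B(\theta,\theta')$ is holomorphic in $\theta$ and antiholomorphic in $\theta'$, so
it vanishes on $M\times M$. By irreducibility $M$ spans $P^k$, whence $B=0$.
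\end{proof}

A Hermitian metric on $V$ is called \emph{adapted} if $V^*$ has a unitary basis
$(\theta_j)$ with
\begin{equation}\label{eq:adapted}
\sigma=c\sum_{j=1}^N\theta_{2j-1}\wedge\theta_{2j}\quad\text{for some }c>0.
\end{equation}
The unitary maps preserving $\sigma$ then form the compact group $\Sp(N)$, which
is transitive on coisotropic subspaces of codimension $k$. Let
$\omega=i\sum\theta_j\wedge\bar\theta_j$, and define
\[
\Phi_k(\omega)\coloneqq k!\sum_\alpha\langle\eta_\alpha\rangle ,
\]
where $(\eta_\alpha)$ is any orthonormal basis of $P^k$.

\begin{lemma}\label{lem:Phi}
Suppose that the metric is adapted.
\begin{enumerate}[(i)]
\item The form $\omega^k-\Phi_k(\omega)$ is divisible by $\sigma$.
\item If $\theta\in P^k$ is non-zero and decomposable, $\Phi_k(\omega)$ is a positive
multiple of the average of $\langle g\theta\rangle$ over $g\in\Sp(N)$.
\item The form $\Phi_k(\omega)$ lies in the interior of $K^k$ in $E^k$.
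\end{enumerate}
\end{lemma}

\begin{proof}
For any orthonormal basis $(\eta)$ of $\bigwedge^kV^*$ we have
$\omega^k=k!\sum\langle\eta\rangle$. The summands $P^k$ and
$\sigma\wedge\bigwedge^{k-2}V^*$ share no irreducible constituent, so they are
orthogonal. Taking a basis compatible with them gives (i). Item (ii) is Schur's
lemma, and it shows that $\Phi_k(\omega)\in K^k$.

For (iii), let $\ell$ be a linear form on $E^k$ that is non-negative on $K^k$ and
vanishes at $\Phi_k(\omega)$. By (ii), $\ell$ vanishes at every
$\langle g\theta\rangle$. These forms generate $K^k$, so $\ell=0$ by
Lemma~\ref{lem:span}. Hence $K^k$ has no supporting hyperplane at $\Phi_k(\omega)$.
\end{proof}

\subsection{Currents}
Let $Y$ be a compact K\"ahler manifold of dimension $2N$ with a holomorphic
symplectic form $\sigma_Y$, and fix a K\"ahler form $\kappa$. Let $\mathcal G$ be the
compact bundle of oriented real subspaces $W\subset T_yY$ of real codimension $2k$.
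Denote by $\xi_W$ the unit multivector orienting $W$. A finite positive measure
$\mu$ on $\mathcal G$ defines a current
\[
T_\mu(\varphi)\coloneqq\int_{\mathcal G}\varphi(\xi_W)\,d\mu .
\]
The positive $(k,k)$-currents are the $T_\mu$ with $\mu$ carried by complex
subspaces, with their complex orientation.

\begin{definition}\label{def:co}\hfill
\begin{enumerate}[(i)]
\item A class $\alpha\in H^{k,k}(Y,\R)$ is \emph{coisotropic} if $\sigma_Y^r\alpha=0$.
\item A \emph{coisotropic current} of codimension $k$ is a closed current $T_\mu$
with $\mu$ carried by complex coisotropic subspaces.
\item A smooth closed $(k,k)$-form is \emph{strictly coisotropic} if at each point
it lies in the interior of $K^k$ in $E^k$.
\end{enumerate}
\end{definition}

Integration over a coisotropic subvariety is a coisotropic current. The next lemma
shows that strictly coisotropic forms are coisotropic currents as well.

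\begin{lemma}\label{lem:class}
Let $\mu$ be carried by complex subspaces, and assume that $T_\mu$ is closed with
coisotropic class. Then $\mu$ is carried by coisotropic subspaces.
\end{lemma}

\begin{proof}
Every complex hyperplane is coisotropic, so let $k\geq2$. The closed form
$(\sigma_Y\bar\sigma_Y)^r\kappa^{k-2}$ pairs to zero with $T_\mu$. Its value on $\xi_W$,
for $W$ complex, is a positive multiple of $\|\sigma_Y^r|_W\|^2$.
\end{proof}

\begin{lemma}\label{lem:unique}
A coisotropic class that is divisible by $\sigma_Y$ in $H^*(Y,\C)$ is zero.
\end{lemma}

\begin{proof}
Write $\alpha=\sigma_Y\beta$, where we may take $\beta\in H^k(Y,\Omega^{k-2}_Y)$. Then
$\sigma_Y^{r+1}\beta=0$. Since $r+1=N-(k-2)$, the map
$\sigma_Y^{r+1}\colon\Omega_Y^{k-2}\to\Omega_Y^{2N-k+2}$ is an isomorphism of
vector bundles. Hence $\beta=0$.
\end{proof}

\begin{proposition}\label{prop:parallel}
Let $\omega$ be a K\"ahler form on $Y$ for which $\sigma_Y$ is parallel, and which
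is adapted to $\sigma_Y$ at every point.
\begin{enumerate}[(i)]
\item The form $\Phi_k(\omega)$ is strictly coisotropic, and
$[\Phi_k(\omega)]-[\omega]^k$ is divisible by $\sigma_Y$ in cohomology.
\item The harmonic representative of any coisotropic class is a section of the
bundle $E^k$.
\end{enumerate}
\end{proposition}

\begin{proof}
The form $\Phi_k(\omega)$ is built from parallel tensors, so it is parallel and
closed. It is strictly coisotropic by Lemma~\ref{lem:Phi}(iii). By
Lemma~\ref{lem:Phi}(i), we have $\omega^k-\Phi_k(\omega)=\sigma_Y\wedge\psi$ for a
$(k-2,k)$-form $\psi$. Multiplication by $\sigma_Y$ is injective on such forms, so
$\psi$ is parallel and closed. This proves (i).

If $\alpha$ is harmonic, so is its product with the parallel form $\sigma_Y^r$. When
this product is exact it vanishes, which gives (ii).
\end{proof}

\section{The coisotropic classes}\label{s:classes}

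From now on, $X$ is a hyper-K\"ahler manifold of dimension $2n$, and
$a_1,\dots,a_m$ are non-zero rational numbers. We put
\[
Y\coloneqq X^m,\qquad N\coloneqq mn,\qquad \sigma_Y\coloneqq\sum a_i\,p_i^*\sigma ,
\]
where the $p_i$ are the projections. We fix $1\le k\le N$, and set
\[
r\coloneqq N-k+1,\qquad D\coloneqq b-1+2r,\qquad
M_j\coloneqq\prod_{i=0}^{j-1}\frac{2i+1}{D+2i}.
\]
For $h\in H^2(X,\R)$ with $q(h)>0$, define a linear map $H^2(X,\C)\to H^2(Y,\C)$ by
\begin{equation}\label{eq:iota}
\iota_h(th+x)\coloneqq\sum_i p_i^*\bigl(|a_i|\,t\,h+a_i\,x\bigr),
\qquad t\in\C,\ x\in h^\perp .
\end{equation}
It extends to a ring homomorphism $\iota_h\colon\Sym^*H^2(X,\C)\to H^*(Y,\C)$. If
$h\in\mathcal C_X$, then $\iota_h$ preserves Hodge types and $\iota_h(\sigma)=\sigma_Y$.

\begin{definition}\label{def:Gamma}
We set
\[
G(h)\coloneqq\sum_{0\le 2j\le k}\binom{k}{2j}M_j\,h^{k-2j}\bigl(h^2-q(h)\qq\bigr)^j
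\ \in\ \Sym^kH^2(X,\R)
\]
and $\Gamma(h)\coloneqq\iota_h(G(h))\in H^{2k}(Y,\R)$.
\end{definition}

The class $\Gamma(h)$ is continuous in $h$, is rational if $h$ is, and satisfies
$\Gamma(th)=t^k\Gamma(h)$ for $t>0$. It depends only on $h$ and $q$, and not on the
complex structure. For $m=a_1=1$, it is the class $\gamma_k(h)$ of \eqref{eq:gamma}.

\begin{proposition}\label{prop:coiso}
If $h\in\mathcal C_X$, the class $\Gamma(h)$ is coisotropic.
\end{proposition}

\begin{proof}
The class is real and of type $(k,k)$. We may assume that $q(h)=1$. Complete $u_0=h$
to an orthonormal basis $u_0,\dots,u_{b-1}$ of $H^2(X,\C)$. View $\Sym^*H^2(X,\C)$ as
the polynomial ring in the $u_i$, with Laplacian $\Delta=\sum\partial^2/\partial u_i^2$.

We first show that $\iota_h$ kills harmonic polynomials of degree $N+1$. These are
spanned by the powers $x^{N+1}$ with $q(x)=0$. For such an $x$, formula
\eqref{eq:iota} gives $\iota_h(x)=\sum p_i^*x_i$ with $q(x_i)=a_i^2q(x)=0$. By the
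relation of Bogomolov and Verbitsky \cite{Bog,Ver}, we have $x_i^{n+1}=0$ in
$H^*(X,\C)$. As $N=mn$, it follows that $\iota_h(x)^{N+1}=0$.

Since $r+k=N+1$, it remains to see that $\sigma^rG(h)$ is harmonic. Put
$\rho\coloneqq\qq-h^2=u_1^2+\dots+u_{b-1}^2$, so that
\[
G(h)=\sum_jc_j\,h^{k-2j}\rho^j,\qquad c_j\coloneqq(-1)^j\binom{k}{2j}M_j .
\]
The class $\sigma$ is an isotropic linear form in $u_1,\dots,u_{b-1}$. Hence
$\sigma^r$ is harmonic, and
\[
\Delta(\sigma^r\rho^j)=2j\,(2j+2r+b-3)\,\sigma^r\rho^{j-1}=2j\,(D+2j-2)\,\sigma^r\rho^{j-1}.
\]
The coefficient of $\sigma^rh^{k-2j-2}\rho^j$ in $\Delta(\sigma^rG(h))$ is therefore
\[
(k-2j)(k-2j-1)\,c_j+(2j+2)(D+2j)\,c_{j+1},
\]
and this vanishes by the definition of $M_j$.
\end{proof}

\section{Averaging over the positive cone}\label{s:average}

We now show that, modulo $\sigma$, the tensor $G(h)$ is a convex combination of
$k$-th powers of classes in the positive cone. Let $h\in\mathcal C_X$ with $q(h)=1$.
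The space $L\coloneqq h^\perp\cap H^{1,1}(X,\R)$ has dimension $d\coloneqq b-3$, and
$-q$ is a Euclidean form on it. Let $\mathbb B\subset L$ be the open unit ball. For
$e\in\mathbb B$, both $h+e$ and $h-e$ belong to $\mathcal C_X$, and they have the same
square.

\begin{proposition}\label{prop:quad}
There are finitely many $e_s\in\mathbb B$ and real numbers $w_s>0$ such that
\[
G(h)-\sum_sw_s\,(h+e_s)^k
\]
is divisible by $\sigma$ in $\Sym^*H^2(X,\C)$.
\end{proposition}

\begin{proof}
Let $f_1,\dots,f_d$ be a basis of $L$ that is orthonormal for $-q$. The orthogonal
decomposition $H^2(X,\C)=\C h\oplus L_\C\oplus(\C\sigma\oplus\C\bar\sigma)$ gives
\begin{equation}\label{eq:q}
h^2-\qq=\sum_{i=1}^df_i^2-\frac{2}{q(\sigma,\bar\sigma)}\,\sigma\bar\sigma .
\end{equation}
Note that $D=d+2r+2$. Let $\nu$ be the image of the uniform probability measure on
the sphere $S^{D-1}\subset\R^D$ under the map
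\[
(y_1,\dots,y_D)\longmapsto y_1f_1+\dots+y_df_d .
\]
It is carried by $\mathbb B$, where its density is proportional to $(1+q(e))^{r}$.

For $v\in\R^D$, the mean of $(y\cdot v)^{2j}$ over the sphere is $M_j|v|^{2j}$, and
odd powers have mean zero. In $\Sym^*L$ this reads
\[
\int e^{2j}\,d\nu(e)=M_j\Bigl(\sum_if_i^2\Bigr)^j,\qquad \int e^{2j+1}\,d\nu(e)=0 .
\]
Expanding by the binomial theorem and using \eqref{eq:q}, we obtain
\[
\int_{\mathbb B}(h+e)^k\,d\nu(e)
=\sum_j\binom{k}{2j}M_j\,h^{k-2j}\Bigl(\sum_if_i^2\Bigr)^j
\equiv G(h)\pmod{\sigma}.
\]

Finally, the mean of a bounded random variable with values in a subset of a
finite-dimensional real vector space lies in the convex hull of that subset.
(If it lies on a supporting hyperplane, so does the variable almost surely, and
one concludes by induction on the dimension.) The integral is therefore a finite
convex combination of tensors $(h+e)^k$ with $e\in\mathbb B$.
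\end{proof}

\section{Proofs of Theorems~\ref{thm:1} and~\ref{thm:2}}\label{s:proof}

We keep the notation of Section~\ref{s:classes}. We need the theorem of Huybrechts
and Boucksom \cite{Huy,Bou}: a class in $\mathcal C_X$ is K\"ahler if and only if it
is positive on all rational curves. In particular, $\mathcal C_X$ is the K\"ahler cone
in the following two cases.
\begin{itemize}
\item The Picard group of $X$ is zero. Then $X$ contains no curves.
\item The manifold $X$ is projective of Picard number one. Then every curve class
is $q$-dual to a positive multiple of the ample class.
\end{itemize}

\begin{theorem}\label{thm:main}
Let $X$ be a hyper-K\"ahler manifold and let $h\in\mathcal C_X$. The class $\Gamma(h)$
contains a non-zero coisotropic current on $(Y,\sigma_Y)$. If $\mathcal C_X$ is the
K\"ahler cone of $X$, then $\Gamma(h)$ contains a strictly coisotropic form.
\end{theorem}

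\begin{proof}
We may assume that $q(h)=1$. In the first two steps we assume that $\mathcal C_X$ is
the K\"ahler cone.

\smallskip
\emph{First step: adapted metrics on $Y$.}
Let $e\in\mathbb B$. By Yau's theorem \cite{Yau}, the classes $h\pm e$ contain
Ricci-flat K\"ahler forms $\omega_\pm$. For each of them, $\sigma$ is parallel and the
holonomy group is $\Sp(n)$ \cite{Bea}. So \eqref{eq:adapted} holds at every point of
$X$, with constants $c_\pm$. Comparing volume forms shows that $c_\pm^{2n}$ is a
universal multiple of
\[
\int_X(\sigma\bar\sigma)^n\Big/\int_X\omega_\pm^{2n}.
\]
Since $q(h+e)=q(h-e)$, the Fujiki relation gives $c_+=c_-\eqqcolon c$.

Let $\epsilon_i$ be the sign of $a_i$, and consider the K\"ahler form
\[
\omega_e\coloneqq\sum_i|a_i|\,p_i^*\omega_{\epsilon_i}
\]
on $Y$. Its class is $\iota_h(h+e)$, and $\sigma_Y$ is parallel for it. Multiplying a
metric by $|a_i|$ multiplies a unitary coframe by $|a_i|^{1/2}$. Thus, after changing
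the signs of half the coframe if $a_i<0$, the form $a_i\sigma$ satisfies
\eqref{eq:adapted} for the metric $|a_i|\omega_{\epsilon_i}$ with the same constant
$c$. As this constant is independent of $i$, the form $\omega_e$ is adapted to
$\sigma_Y$.

\smallskip
\emph{Second step: the smooth representative.}
Take $e_s$ and $w_s$ as in Proposition~\ref{prop:quad}, and put
\[
\Psi\coloneqq\sum_sw_s\,\Phi_k(\omega_{e_s}).
\]
The cone $K^k$ is convex and does not depend on the metric. Hence $\Psi$ is strictly
coisotropic by Proposition~\ref{prop:parallel}(i). That proposition and
Proposition~\ref{prop:quad} also give
\[
[\Psi]\ \equiv\ \sum_sw_s\,\iota_h(h+e_s)^k\ \equiv\ \Gamma(h)
\pmod{\sigma_Y\cdot H^*(Y,\C)}.
\]
The class $[\Psi]$ is coisotropic, and so is $\Gamma(h)$ by
Proposition~\ref{prop:coiso}. Lemma~\ref{lem:unique} now shows that $[\Psi]=\Gamma(h)$.
In particular $\Gamma(h)\ne0$, since $\Psi$ is positive and non-zero.

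\smallskip
\emph{Third step: specialization.}
Let $X$ be arbitrary. Trivialize its Kuranishi family differentiably, so that the
fibres $X_t$ are complex structures on one manifold, with $X_0=X$. Choose K\"ahler
forms $\kappa_t$ on $Y_t\coloneqq X_t^m$ depending smoothly on $t$. By the local
Torelli theorem \cite{Bea}, there is a sequence $t\to0$ along which
$\operatorname{Pic}(X_t)=0$.

Let $h_t$ be the $q$-orthogonal projection of $h$ to $H^{1,1}(X_t,\R)$. It tends to
$h$, and lies in $\mathcal C_{X_t}$ for small $t$. By the second step, $\Gamma(h_t)$
contains a closed current $T_{\mu_t}$, where $\mu_t$ is a measure on $\mathcal G$ carried
by the subspaces that are complex for $Y_t$. The total mass of $\mu_t$ is
\[
\frac1{(2N-k)!}\int_Y\Gamma(h_t)\,\kappa_t^{2N-k},
\]
which stays bounded. After passing to a subsequence, $\mu_t$ converges weakly to a
measure $\mu$. It is carried by subspaces that are complex for $Y_0$, since this is
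a closed condition.

The current $T_\mu$ is closed, and its class is $\lim\Gamma(h_t)=\Gamma(h)$. It is
coisotropic by Proposition~\ref{prop:coiso} and Lemma~\ref{lem:class}. It remains to
see that $\Gamma(h)\neq 0$. For small $t$, the class $\kappa'\coloneqq\iota_h(h)$ satisfies
\[
\int_Y\Gamma(h)\,\kappa'^{\,2N-k}=\int_Y\Gamma(h_t)\,\iota_{h_t}(h_t)^{2N-k}
\]
once $h_t$ is rescaled so that $q(h_t)=1$. Indeed, by the Fujiki relation both
sides are invariant under the action of the orthogonal group of $q$ on the class
$h$, so they depend only on its square. The right-hand side is positive, because
$\iota_{h_t}(h_t)$ is K\"ahler and $\Gamma(h_t)$ contains a non-zero positive form.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:1} and~\ref{thm:2}]
Theorem~\ref{thm:2} is Theorem~\ref{thm:main} for an ample class $h$. Taking $m=a_1=1$
gives Theorem~\ref{thm:1}(i) and the first assertion of Theorem~\ref{thm:1}(ii).

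For the last assertion, let $\alpha$ be a coisotropic Hodge class, and let
$\Psi\in\gamma_k(h)$ be strictly coisotropic. By Proposition~\ref{prop:parallel}(ii),
$\alpha$ is represented by a closed section $\varphi$ of $E^k$. Since $X$ is compact,
$\ell\Psi+\varphi$ is strictly coisotropic for every large integer $\ell$. We then
write $\alpha=(\ell\gamma_k(h)+\alpha)-\ell\gamma_k(h)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:1}]
Let $v$ be the limit appearing in the statement. By Wirtinger's inequality, a closed
current of class $\gamma_k(h)$ has mass at least $v$. The current of
Theorem~\ref{thm:1} has mass exactly $v$. Federer's theorem \cite[\S5]{Fed} states
that, for an integral class $\beta$, the least mass of an integral cycle in
$\ell\beta$, divided by $\ell$, converges to the least mass of a real cycle in
$\beta$. Applied to a multiple of $\gamma_k(h)$, it provides the $S_j$.

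Write $S_j/m_j=T_{\mu_j}$, where $\mu_j$ records the oriented tangent spaces of $S_j$.
Any weak limit $\mu$ of the $\mu_j$ has total mass $v$, and $T_\mu$ is closed of class
$\gamma_k(h)$. The equality case of Wirtinger's inequality shows that $\mu$ is carried
by complex subspaces. By Lemma~\ref{lem:class}, these are coisotropic. Hence the
$\mu_j$-measure of the complement of $U$ tends to zero.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:1}]
Here $b=7$, so $\gamma_2(h)$ is a positive multiple of $9h^2-q(h)\qq$. By Hassett and
Tschinkel \cite{HT}, the class $c_2(X)$ is a positive multiple of $\qq$, and $3c_2(X)$
is the sum of the classes of $81$ surfaces in $X$. Together with
Theorem~\ref{thm:1}, this proves the ``if'' part.

Conversely, suppose that $x\gamma_2(h)+yc_2(X)$ contains a closed positive current.
The form $\sigma\bar\sigma$ is non-negative on complex planes, and
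\[
\int_X\gamma_2(h)\,\sigma\bar\sigma=0,\qquad \int_Xc_2(X)\,\sigma\bar\sigma>0 .
\]
So $y\ge0$. Next, let $f\neq0$ be a real class on the boundary of $\mathcal C_X$. It
is a limit of K\"ahler classes, with $q(f)=0$ and $q(f,h)>0$. The Fujiki relation
gives $\int_X\qq f^2=0$ and $\int_Xh^2f^2>0$. Pairing with $f^2$ shows that $x\ge0$.
\end{proof}

\begin{remark}
Let $F$ be the variety of lines on a smooth cubic fourfold, with Pl\"ucker class $g$.
Then $q(g)=6$ and $c_2(F)=\frac65\qq$, so $\gamma_2(g)$ is a positive multiple of
$5g^2-c_2(F)$. This is eight times the class of the Lagrangian surface of lines in a
hyperplane section. In this example, then, the ray found in Theorem~\ref{thm:1} is
effective. Whether it is always effective is a question we leave open.
\end{remark}

\end{document}
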